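\documentclass[11pt]{amsart}
\usepackage{hyperref,amssymb,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\def\Zent#1{{\bf Z}({{#1}})}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{facts}{Facts}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Bipartite regular representations]{Short proofs of two theorems on bipartite regular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with two theorems of Du, Feng and Spiga on bipartite GRRs and bipartite DRRs.

The first classifies the pairs $(R,M)$, with $M$ of index $2$ in the group $R$, for which some non-identity automorphism of $R$ fixes or inverts each element outside $M$. We give a short proof, which also applies to infinite groups.

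The second estimates the number of bipartite DRRs when $M$ is abelian. We prove it, with a slightly better constant, using only elementary group theory.
\end{abstract}

\maketitle

\section{Introduction}
For a subset $S$ of a group $R$, the \textit{Cayley digraph} $\Cay(R,S)$ has the elements of $R$ as its vertices and the pairs $(g,h)$ with $gh^{-1}\in S$ as its arcs. It is a graph when $S=S^{-1}$. Right multiplication embeds $R$ in $\Aut(\Cay(R,S))$. If there are no further automorphisms, one speaks of a \textit{digraphical regular representation} (DRR) or, for a graph, of a \textit{graphical regular representation} (GRR).

The finite groups with a DRR were determined by Babai~\cite{Babai}, and the classification of those with a GRR was completed by Godsil~\cite{Godsil}. Apart from finitely many groups, the only obstruction to a GRR is a non-identity group automorphism sending every element to itself or to its inverse.

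Du, Feng and Spiga~\cite{DFS} study the bipartite version of these problems, in which $S$ must avoid a given subgroup $M$ of index $2$. Now a non-identity automorphism rules out a GRR as soon as it fixes or inverts each element of $R\setminus M$. They conjecture that this is again the only obstruction, up to finitely many exceptions, and their main theorem says exactly when it occurs. They state it for finite groups, but we shall not need this hypothesis. (The terminology is explained in Notation~\ref{notation}.)

\begin{theorem}[{\cite[Theorem~1.1]{DFS}}]\label{thrm:A}
Let $M$ be a subgroup of index $2$ in a group $R$. Some non-identity automorphism $\varphi$ of $R$ satisfies $g^\varphi\in\{g,g^{-1}\}$ for all $g\in R\setminus M$ if and only if at least one of the following conditions is met:
\begin{enumerate}
\item\label{A1} $M$ is abelian and $R$ is not generalised dihedral on $M$;
\item\label{A2} there are an abelian subgroup $Z$ of index $2$ in $M$ and an element $a\in R\setminus M$ such that $1\ne a^2\in Z\cap\Zent R$ and $z^a=z^{-1}$ for all $z\in Z$;
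\item\label{A3} $|M:\Zent M|=4$, and there is an element $a\in R\setminus M$ of order $4$ such that $\gamma_2(M)=\langle a^2\rangle$, $z^a=z^{-1}$ for all $z\in\Zent M$, and $o(am)\ne2$ for some $m\in M\setminus\Zent M$.
\end{enumerate}
\end{theorem}

Most of the proof in~\cite{DFS} goes into constructing $\varphi$: three maps are defined coset by coset, and multiplicativity is checked case by case on pairs of cosets. We avoid these checks. In part~\eqref{A2}, $\varphi$ is multiplication by a homomorphism into the centre. Parts~\eqref{A1} and~\eqref{A3} are instances of a single construction, which rests on the commutator identity~\eqref{eq:quadratic}. In the converse direction, we read off the structure of $M$ in part~\eqref{A3} from the size of one conjugacy class.

The second theorem of~\cite{DFS} concerns digraphs. There it appears with the constant $5$ in place of $3$.

\begin{theorem}[{cf.~\cite[Theorem~1.3]{DFS}}]\label{thrm:B}
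If $M$ is an abelian subgroup of index $2$ in a finite group $R$, then $\Cay(R,S)$ is a $\mathrm{DRR}$ for at least
$$2^{\frac{|R|}{2}}-3\cdot 2^{\frac{3|R|}{8}+\log_2|R|\cdot\log_2(|R|/2)}$$
subsets $S$ of $R\setminus M$.
\end{theorem}

Dividing by $2^{|R|/2}$ recovers~\cite[Corollary~1.4]{DFS}.

\begin{corollary}
For $R$ and $M$ as in Theorem~$\ref{thrm:B}$, the proportion of subsets $S$ of $R\setminus M$ for which $\Cay(R,S)$ is a $\mathrm{DRR}$ tends uniformly to $1$ as $|R|\to\infty$.
\end{corollary}

The original proof of Theorem~\ref{thrm:B} estimates six families of connection sets. It uses Wall's bound on the number of maximal subgroups and a structure theorem of Dobson, Spiga and Verret~\cite[Theorem~3.2]{DSV}, whose proof in turn uses Frobenius kernels, Burnside's normal complement theorem and coprime action. Our proof has three families and uses none of these results.

We know of no earlier proof of either theorem other than those in~\cite{DFS}. The later enumerations of Haar graphs by Gan, Spiga and Xia~\cite{GSX}, and of double covers of Cayley graphs on abelian groups by Xia, Zhang and Zheng~\cite{XZZ}, are close in subject to Theorem~\ref{thrm:B}, but they do not give an exponentially small proportion of exceptions.

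\subsection{General comments}

\begin{notation}\label{notation}
Throughout, $M$ has index $2$ in $R$ and $X:=R\setminus M$. We write $\Zent G$ and $\gamma_2(G)$ for the centre and the derived subgroup of a group $G$, and $o(g)$ for the order of $g$. Also, $g^h:=h^{-1}gh$ and $[g,h]:=g^{-1}g^h$. When $G$ is a permutation group, $G_v$ is the stabiliser and $v^G$ is the orbit of the point $v$.

The group $R$ is \textit{generalised dihedral} on $M$ if $M$ is abelian and some involution in $X$ inverts $M$ by conjugation. As $(am)^2=a^2m^am$, this amounts to saying that $X$ consists of involutions.
\end{notation}

\begin{remark}
Several ideas below come from earlier work. In the necessity part of Theorem~\ref{thrm:A}, the subgroups $C$ and $Z$, the division into two cases, and the relations~\eqref{eq:invert} and~\eqref{eq:conj} are essentially those of~\cite{DFS}, whose authors draw on the study of automorphisms inverting many elements, such as~\cite{LM}. The map $m\mapsto\varepsilon(m)m$ behind Lemma~\ref{l:13} is the canonical involution of a group with central quotient $C_2\times C_2$, familiar from the theory of alternative loop rings~\cite{GJM}.

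For Theorem~\ref{thrm:B}, the passage to a minimal overgroup of $M$ and the estimates for the first two families follow~\cite{DSV,DFS}. The proof of Lemma~\ref{l:orbits} starts as in~\cite[Lemma~2.1]{DSV} and continues with the classical count of the elements of a Frobenius kernel. Part~\eqref{O2} of that lemma is an analogue, for two orbits, of~\cite[Theorem~3.2(9)]{DSV}.
\end{remark}

\begin{remark}
In the arXiv version of~\cite{DFS}, the estimate for the last of the six families relies on the function $x\mapsto |M|\log_2(x-1)/x+\log_2x\log_2|M|$ being increasing on $[2,|M|/2]$. For large $|M|$ it is not, as one sees by comparing $x=4$ with $x=|M|/2$. Our estimate for $\mathcal S_3$ in Section~\ref{sec:B} replaces that step.
\end{remark}

Two standard facts will be needed in Section~\ref{sec:B}.

\begin{facts}{\rm
\begin{enumerate}
\item\label{fact1} A group of order $n$ can be generated by $\lfloor\log_2n\rfloor$ elements. Hence it has at most $n^{\log_2n}$ automorphisms, at most $n^{\log_2n}$ subgroups, and at most $n^{\log_2n-1}$ proper subgroups.
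\item\label{fact2} (Dedekind's law.) If $A$, $B$ and $H$ are subgroups of a group and $A\le H$, then $H\cap AB=A(H\cap B)$.
\end{enumerate}}
\end{facts}

Sections~\ref{sec:B} and~\ref{sec:A} can be read independently of each other.

\section{A short route to Theorem~\ref{thrm:B}}\label{sec:B}

In this section $R$ is finite, and $M$ is abelian of order $n$. We let $M$ act on $R$ by right multiplication, so that it is regular on each of its two orbits $M$ and $X$.

\begin{lemma}\label{l:orbits}
Let $G$ be a permutation group on $R$ with orbits $M$ and $X$, in which $M$ is a maximal subgroup that is not normal. Then there are subgroups $1<E\le N<M$ and, for each $x\in X$, a subgroup $L_x\le E$ depending only on the coset $xN$, such that
\begin{enumerate}
\item\label{O1} $x^{G_1}=xL_x$ for all $x\in X$;
\item\label{O2} $L_xL_y=E$ for all $x,y\in X$ with $xN\ne yN$.
\end{enumerate}
\end{lemma}

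\begin{proof}
Put $N:=M\cap\Zent G$ and $k:=|G:M|$. By hypothesis, $N<M$ and $M$ is its own normaliser, so $M$ has $k$ conjugates. Two distinct conjugates are abelian and generate $G$, so their intersection is $N$. Hence the set
$$K:=G\setminus\bigcup_{g\in G}(M^g\setminus N)$$
has $kn-k(n-|N|)=k|N|$ elements. For $v\in R$, the stabiliser $G_v$ has order $k$ and meets each $M^g$ trivially. Thus $M^g\cap G_vN=N$ by Fact~\eqref{fact2}, and so $G_vN\subseteq K$. Comparing cardinalities gives
$$K=G_v\times N\qquad\text{for all }v\in R.$$
In particular $K$ is a subgroup, and it is normal in $G$ by its definition.

For $x\in X$, the product $G_1G_x$ is a subgroup of $K$. Put $L_x:=N\cap G_1G_x$. Since $N$ is central, $G_x$ and $L_x$ depend only on $xN$. Fact~\eqref{fact2} gives
\begin{equation}\label{eq:L}
G_xG_1=G_1L_x=G_xL_x,
\end{equation}
and applying this group to the point $x$ yields~\eqref{O1}.

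Put $E:=\langle L_u\mid u\in X\rangle$. Let $x\in X$ and $y=xm$ with $m\in M\setminus N$. By~\eqref{eq:L},
$$H:=G_1L_xL_y=G_xL_xL_y=G_yL_xL_y,$$
so $m$ normalises $H$. We claim that all of $M$ does. The group $D:=\langle[g,m]\mid g\in K\rangle$ is normalised by $M$, because $M$ is abelian and $K$ is normal. It lies in $H$, because $K=HN$ with $N$ central. It does not lie in $M$: for $1\ne g\in G_1$, we have $m^g\in M^g\setminus N$, so $m^g\notin M$ and $[g,m]\notin M$. By maximality $G=DM$. Hence $H=D(H\cap M)$, and the claim follows.

As $M$ is transitive on $X$, the group $H$ contains $G_u$ for every $u\in X$. Therefore $L_u\le N\cap H=L_xL_y$, which proves~\eqref{O2}. Finally, if $E=1$, then $H=G_1=G_x$ is normalised by $M$ and so fixes every point of $R$, contradicting $|G_1|=k>1$.
\end{proof}

Call a subset of an abelian group \textit{periodic} if it is a union of cosets of a non-identity subgroup.

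\begin{lemma}\label{l:periodic}
An abelian group $E$ of order $e>1$ has at most $2^{3e/4}$ periodic subsets, provided that $E\not\cong C_2^3$.
\end{lemma}

\begin{proof}
The periodic subsets of $C_2^2$ have even cardinality, so there are at most $8$ of them. In general, if $E$ has $f$ subgroups of prime order, then it has at most $f2^{e/2}$ periodic subsets. So it is enough to show that $f\le2^{e/4}$ when $E\not\cong C_2^2,C_2^3$. For $e\ge16$, we have $f<e\le2^{e/4}$. For $e<16$ and $E$ cyclic, either $f=1$, or $f=2$ and $e\ge6$. The remaining groups are $C_4\times C_2$, $C_3^2$ and $C_6\times C_2$, and for these $f\le4$ and $e\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:B}$]
The bound is negative when $n=1$, so assume $n\ge2$. We define three families of subsets of $X$, show that each has at most
$$\beta:=n^{1+\log_2n}\,2^{3n/4}=2^{\frac{3|R|}{8}+\log_2|R|\cdot\log_2(|R|/2)}$$
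members, and then show that they cover every $S$ for which $\Cay(R,S)$ is not a DRR.

Let $\mathcal S_1$ consist of the sets invariant under a non-identity permutation $g$ of $X$ normalising $M$. Since $(xm)^g=x^gm^g$, such a permutation is determined by the image of one point and by an automorphism of $M$. This leaves at most $n^{1+\log_2n}$ choices for $g$. By the same formula, the fixed points of $g$, if there are any, form a coset of a proper subgroup of $M$. So $g$ has at most $n/2+n/4$ cycles, and $|\mathcal S_1|\le\beta$.

Let $\mathcal S_2$ consist of the sets $S$ such that $S\setminus xN$ is invariant under $t$, for some subgroup $N<M$, some $x\in X$ and some $1\ne t\in M$. By Fact~\eqref{fact1}, there are at most $n^{1+\log_2n}$ triples $(N,x,t)$. Each accounts for at most $2^{|N|+(n-|N|)/2}\le2^{3n/4}$ sets, so $|\mathcal S_2|\le\beta$.

Let $\mathcal S_3$ consist of the sets $S$ for which there are a subgroup $E\le M$ and a collection $\mathcal L$ of non-identity subgroups of $E$ such that
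\begin{itemize}
\item any two distinct members of $\mathcal L$ generate $E$, and
\item for each $x\in X$, the set $S\cap xE$ is a union of cosets of some member of $\mathcal L$.
\end{itemize}
Fix $E$. If $E\not\cong C_2^3$, then Lemma~\ref{l:periodic}, applied to each of the $n/|E|$ cosets $xE$, leaves at most $2^{3n/4}$ choices for $S$. If $E\cong C_2^3$, then at most one member of $\mathcal L$ has order $2$. So, for one of the seven subgroups $L$ of order $2$, every $S\cap xE$ is a union of cosets of $L$ or of one of the seven subgroups of order $4$. This leaves at most $7(2^4+7\cdot2^2)^{n/8}\le n2^{3n/4}$ choices for $S$. Summing over $E$ gives $|\mathcal S_3|\le\beta$.

Now let $S\subseteq X$ and suppose that $\Cay(R,S)$ is not a DRR. If $\langle S\rangle\ne R$, then $S$ lies in one coset of the proper subgroup $\langle S\rangle\cap M$ of $M$, and so $S\in\mathcal S_2$. Otherwise $\Cay(R,S)$ is connected, and the stabiliser of the vertex $1$, which is non-trivial, preserves both $M$ and $X$. Hence there is a group $G\le\Aut(\Cay(R,S))$ with orbits $M$ and $X$ in which $M$ is a maximal subgroup. The set $S$ consists of the in-neighbours of $1$, so it is $G_1$-invariant.

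Suppose that $M\unlhd G$, and take $1\ne g\in G_1$. If $g$ acted trivially on $X$, then it would centralise $M$, since $M$ is faithful on $X$. It would then also fix the orbit $1^M$ pointwise, and so be the identity. Thus $g$ is non-trivial on $X$, and $S\in\mathcal S_1$.

Suppose finally that $M$ is not normal in $G$. In the notation of Lemma~\ref{l:orbits}, each $S\cap xN$ is a union of cosets of $L_x$. If $L_x=1$ for some $x$, then $L_y=E\ne1$ for all $y\in X\setminus xN$, and $S\in\mathcal S_2$. Otherwise $S\in\mathcal S_3$, with $\mathcal L=\{L_x\mid x\in X\}$.
\end{proof}

\section{A short route to Theorem~\ref{thrm:A}}\label{sec:A}

In this section $R$ need not be finite and $M$ need not be abelian. Call an automorphism of $R$ an \textit{obstruction} if it is not the identity and it fixes or inverts each element of $X$.

\begin{lemma}\label{l:2}
If part~\eqref{A2} of Theorem~$\ref{thrm:A}$ holds, then there is an obstruction.
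\end{lemma}

\begin{proof}
The subgroup $Z$ is normal in $\langle M,a\rangle=R$. The quotient $R/Z$ has order $4$ and has two distinct subgroups of order $2$, namely $M/Z$ and $\langle a\rangle Z/Z$. So it has a third, say $C/Z$, and $X\subseteq C\cup aZ$. From $a^2=(a^2)^a=a^{-2}$ we see that $a^2$ is a central involution, and it lies in $C$. Let $\chi:R\to\langle a^2\rangle$ be the homomorphism with kernel $C$. Then $g\mapsto\chi(g)g$ is an automorphism of order $2$. It fixes $C$ pointwise, and it sends $az$ to $a^{-1}z=(az)^{-1}$ for every $z\in Z$.
\end{proof}

\begin{lemma}\label{l:13}
If part~\eqref{A1} or part~\eqref{A3} of Theorem~$\ref{thrm:A}$ holds, then there is an obstruction.
\end{lemma}

\begin{proof}
Put $Z:=\Zent M$. In case~\eqref{A1}, choose $a\in X$ with $a^2\ne1$ and put $c:=1$. In case~\eqref{A3}, put $c:=a^2$. In both cases $\langle c\rangle=\gamma_2(M)$ is a normal subgroup of $R$ of order at most $2$, so $c\in\Zent R$ and $a^2\in Z$.

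For $m\in M$, let $\varepsilon(m):=1$ if $m\in Z$, and $\varepsilon(m):=c$ otherwise. Then
\begin{equation}\label{eq:quadratic}
[u,v]=\varepsilon(u)\varepsilon(v)\varepsilon(uv)\qquad\text{for all }u,v\in M.
\end{equation}
Indeed, if one of $u,v,uv$ is in $Z$, then exactly one or all three are, and both sides equal $1$. If none is, then we are in case~\eqref{A3} and $u,v$ generate the non-cyclic group $M/Z$ of order $4$. So they do not commute, and both sides equal $c$.

Since $u^{-1}v^{-1}=[u,v](uv)^{-1}$, the identity~\eqref{eq:quadratic} says that
$$\alpha:m\mapsto\varepsilon(m)m^{-1}$$
is an endomorphism of $M$. It is its own inverse, and it commutes with conjugation by $a$. The element $b:=ca^{-1}$ lies in $aZ$, so it acts on $M$ as $a$ does, and $b^2=a^{-2}=(a^2)^\alpha$. By the last equality,
$$\psi:a^im\mapsto b^im^\alpha\qquad(i\in\mathbb Z,\ m\in M)$$
is a well-defined permutation of $R$. It is an automorphism, because it maps $(a^iu)(a^jv)=a^{i+j}u^{a^j}v$ to $b^{i+j}(u^\alpha)^{b^j}v^\alpha=(b^iu^\alpha)(b^jv^\alpha)$.

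The automorphism $\varphi:g\mapsto ag^\psi a^{-1}$ satisfies
$$(am)^\varphi=c\,\varepsilon(m)(am)^{-1}\qquad\text{for all }m\in M.$$
So $\varphi$ inverts $am$, except when we are in case~\eqref{A3} and $m\in Z$. Then $(am)^2=a^2m^am=c$, and $\varphi$ fixes $am$. Finally $\varphi\ne1$, because it inverts an element of order greater than $2$: the element $a$ in case~\eqref{A1}, and the element $am$ provided by the hypothesis in case~\eqref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:A}$]
The conditions are sufficient by Lemmas~\ref{l:2} and~\ref{l:13}. Conversely, let $\varphi$ be an obstruction, let $C$ be its subgroup of fixed points, and put $Z:=C\cap M$. As $X$ generates $R$, there is $b\in X\setminus C$, and $b^{-1}=b^\varphi\ne b$. Thus $R$ is not generalised dihedral on $M$, and part~\eqref{A1} holds if $M$ is abelian. Assume from now on that it is not.

If $\varphi$ inverted every element of $X$, then $m^\varphi=(mb)^\varphi(b^{-1})^\varphi=(m^{-1})^b$ for all $m\in M$. Inversion would then be an automorphism of $M$, and $M$ would be abelian. So some $a\in X$ is not inverted by $\varphi$. For this element, $a\in C$ and $1\ne a^2\in Z$. In particular $R=MC$, and $|M:Z|=|R:C|\ge2$.

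For $z\in Z$ we have $bz\in X\setminus C$, so $b^{-1}z=(bz)^\varphi=z^{-1}b^{-1}$. That is,
\begin{equation}\label{eq:invert}
z^b=z^{-1}\qquad\text{for all }z\in Z,
\end{equation}
and consequently $Z$ is abelian.

\smallskip
\noindent\textsc{Case 1: }$|M:Z|=2$.
\smallskip

\noindent Here $C$ has index $2$ in $R$, so $b^2\in C\cap M=Z$. For $g\in C$ we have $g^b\in C$, whence $g^b=(g^b)^\varphi=g^{b^{-1}}$. Thus $b^2$ centralises $\langle C,b\rangle=R$, and part~\eqref{A2} holds with $b$ in the role of $a$.

\smallskip
\noindent\textsc{Case 2: }$|M:Z|>2$.
\smallskip

\noindent For $m\in M\setminus Z$, the element $ma^{-1}$ lies in $X\setminus C$ and is inverted by $\varphi$, which gives $m^\varphi=am^{-1}a$. When $u$, $v$ and $u^{-1}v$ are all in $M\setminus Z$, the equation $(u^{-1}v)^\varphi=(u^{-1})^\varphi v^\varphi$ therefore reads $av^{-1}ua=aua^2v^{-1}a$. Hence
\begin{equation}\label{eq:conj}
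u^v=ua^2\qquad\text{for all }u,v\in M\setminus Z\text{ with }uZ\ne vZ.
\end{equation}
Given $v\in M\setminus Z$, such a $u$ exists because $|M:Z|>2$. For $z\in Z$, applying~\eqref{eq:conj} to $u$ and to $uz$ gives $ua^2z^v=(uz)^v=uza^2$, so $z^v=z$. Thus $Z\le\Zent M$.

Now~\eqref{eq:conj} shows that each $u\in M\setminus Z$ has exactly two conjugates in $M$, namely $u$ and $ua^2$, and that its centraliser is $\cent Mu=Z\cup uZ$. It follows that
$$Z=\Zent M,\qquad\gamma_2(M)=\langle a^2\rangle,\qquad|M:Z|=|M:\cent Mu|\,|\cent Mu:Z|=4.$$
Write $b=am$. Then $m\in M\setminus Z$ because $b\notin C$, and $o(am)\ne2$. As $m$ centralises $Z$, we get $z^a=z^{-1}$ for all $z\in Z$ from~\eqref{eq:invert}. Taking $z=a^2$ shows that $o(a)=4$, and part~\eqref{A3} holds.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Babai}L.~Babai, Finite digraphs with given regular automorphism groups, \textit{Period. Math. Hungar.} \textbf{11} (1980), 257--270.

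\bibitem{DSV}E.~Dobson, P.~Spiga, G.~Verret, Cayley graphs on abelian groups, \textit{Combinatorica} \textbf{36} (2016), 371--393; arXiv:1306.3747.

\bibitem{DFS}J.-L.~Du, Y.-Q.~Feng, P.~Spiga, A conjecture on bipartite graphical regular representations, \textit{Discrete Math.} \textbf{343} (2020), 111913; arXiv:2001.03918.

\bibitem{GSX}Y.~Gan, P.~Spiga, B.~Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.

\bibitem{Godsil}C.~D.~Godsil, GRRs for nonsolvable groups, in: \textit{Algebraic methods in graph theory} (Szeged, 1978), Colloq. Math. Soc. J\'anos Bolyai, North-Holland, Amsterdam, 1981, 221--239.

\bibitem{GJM}E.~G.~Goodaire, E.~Jespers, C.~Polcino Milies, \textit{Alternative loop rings}, North-Holland Mathematics Studies \textbf{184}, North-Holland, Amsterdam, 1996.

\bibitem{LM}H.~Liebeck, D.~MacHale, Groups with automorphisms inverting most elements, \textit{Math. Z.} \textbf{124} (1972), 51--63.

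\bibitem{XZZ}B.~Xia, Z.~Zhang, S.~Zheng, Asymptotic stability of Cayley graphs on abelian groups, arXiv:2601.20214.

\end{thebibliography}
\end{document}
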